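# A direct proof of the optimality theorems for crossover designs under the proportional model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng (2013) showed that a crossover design which is universally optimal under the traditional carryover model stays E-optimal when the carryover effects are an unknown multiple of the direct effects. We prove this by a single chain of inequalities. Passing to the proportional model cannot reduce the information matrix, and in the direction of the true treatment effects the constant of proportionality drops out. The same estimate yields one equivalence theorem for all matrix means, which contains Zheng's four theorems for the A-, D-, E- and T-criteria.

## 1. Introduction

Consider a crossover experiment with $n$ subjects, $p\ge2$ periods and $t\ge2$ treatments, in which a design $d$ gives treatment $d(k,j)$ to subject $j$ in period $k$. The traditional model for the response is

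$$Y_{dkj}=\mu+\alpha_k+\beta_j+\tau_{d(k,j)}+\gamma_{d(k-1,j)}+\varepsilon_{kj}.\tag{1}$$

The terms are a general mean, a period effect, a subject effect, a direct effect, a carryover effect (absent when $k=1$) and an error. Exact optimal designs for $\tau$ were studied by Hedayat and Afsarinejad (1978), Cheng and Wu (1980) and Kunert (1984), among others. Kushner (1997) solved the problem in approximate design theory.

Kempton, Ferris and David (2001) tied the carryover effects to the direct effects through one unknown constant $\lambda$. This gives the *proportional model*

$$Y_{dkj}=\mu+\alpha_k+\beta_j+\tau_{d(k,j)}+\lambda\tau_{d(k-1,j)}+\varepsilon_{kj},\tag{2}$$

which is nonlinear in its parameters. The main result of Zheng (2013) is that universal optimality under (1) implies E-optimality under (2), for every value of $\lambda$, every within-subject covariance matrix and every exchangeable prior on $\tau$. That paper also gives equivalence theorems for four criteria.

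Here we prove these results in the same generality by a shorter argument. We write the information matrices of both models as minima of one quadratic form, and obtain the bounds by substituting into that form. No result of Zheng or Kushner is assumed.

Section 2 fixes the notation and proves the one fact we need about model (1). Section 3 treats model (2), and Section 4 works through an example.

## 2. Notation and the traditional model

A prime on a matrix or vector denotes its transpose, $G^-$ is a generalized inverse, and $G_1\le G_2$ means that $G_2-G_1$ is nonnegative definite. A *contrast* is a vector in $\mathbb R^t$ whose entries sum to zero, and $B=I_t-1_t1_t'/t$ is the projection onto the contrasts. Put $\kappa=n/(t-1)$.

The errors of different subjects are uncorrelated, and those of one subject have a positive definite covariance matrix $\Sigma$. The matrix

$$\tilde B=\Sigma^{-1}-\Sigma^{-1}1_p1_p'\Sigma^{-1}/(1_p'\Sigma^{-1}1_p)$$

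is nonnegative definite, and its null space is spanned by $1_p$.

We work in approximate design theory, so a design is a probability vector $(p_s)$ on the $t^p$ treatment sequences. Let $T_s$ and $F_s$ be the $p\times t$ incidence matrices of the direct and carryover effects in sequence $s$. Write $G_{s1}=T_s$, $G_{s2}=F_s$ and $\bar G_i=\sum_sp_sG_{si}$, and define

$$C_{dij}=n\sum_sp_s(G_{si}-\bar G_i)'\tilde B(G_{sj}-\bar G_j),\qquad 1\le i,j\le2.$$

These are the blocks of the joint information matrix for $(\tau,\gamma)$ after period and subject effects are eliminated. They have zero row and column sums, because $G_{si}1_t$ does not depend on $s$. Our basic object is the nonnegative quadratic form

$$R_d(\ell,v)=\ell'C_{d11}\ell+2\ell'C_{d12}v+v'C_{d22}v.$$

The information matrix for $\tau$ under (1) is $C_d=C_{d11}-C_{d12}C_{d22}^-C_{d21}$. Completing the square gives

$$\ell'C_d\ell=\min_{v\in\mathbb R^t}R_d(\ell,v),\tag{3}$$

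and $v$ attains the minimum when $C_{d21}\ell+C_{d22}v=0$.

Following Kushner (1997), let $\hat C_{sij}=BG_{si}'\tilde BG_{sj}B$, $c_{sij}=\operatorname{tr}\hat C_{sij}$ and

$$q_s(x)=c_{s11}+2c_{s12}x+c_{s22}x^2,\qquad q_d(x)=\sum_sp_sq_s(x).$$

The first row of $F_sB$ is zero and its second row is not, so $c_{s22}>0$. Hence $q_d$ has a unique minimizer $x_d$, and $\max_sq_s$ has a unique minimizer $x^*$. Put $y^*=\max_sq_s(x^*)$.

Expanding $C_{dij}=BC_{dij}B$ gives

$$C_{dij}=n\sum_sp_s\hat C_{sij}-nB\bar G_i'\tilde B\bar G_jB.\tag{4}$$

Let $M_d(x)=C_{d11}+x(C_{d12}+C_{d21})+x^2C_{d22}$, so that $\ell'M_d(x)\ell=R_d(\ell,x\ell)$. The term subtracted from $M_d(x)$ by (4) is $nB(\bar G_1+x\bar G_2)'\tilde B(\bar G_1+x\bar G_2)B\ge0$. Therefore

$$\operatorname{tr}M_d(x)\le nq_d(x).\tag{5}$$

A design is *pseudo symmetric* if the treatments are equally replicated in each period and every $C_{dij}$ is completely symmetric. In that case $\bar G_iB=0$, and (4) yields

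$$C_{dij}=\kappa\Big(\sum_sp_sc_{sij}\Big)B,\qquad C_d=\kappa q_d(x_d)B.\tag{6}$$

Relabelling the treatments leaves $q_s$ unchanged. Thus averaging the weights of any design over all $t!$ relabellings produces a pseudo symmetric design with the same $q_d$.

A design is *universally optimal* [Kiefer (1975)] if it maximizes $\Phi(C_d)$ for every $\Phi$ that is concave, is invariant under simultaneous permutations of rows and columns, and has $\Phi(bC)$ nondecreasing in $b>0$. One such function is the E-criterion

$$e(C)=\min\{\ell'C\ell:\ \ell\text{ a unit contrast}\},$$

which is the second smallest eigenvalue of an information matrix $C$. The following fact is due to Kushner (1997), and we include its proof.

**Lemma 1.** *Some design has $C_d=\kappa y^*B$. Consequently every universally optimal design has $e(C_d)\ge\kappa y^*$.*

*Proof.* Consider the sequences with $q_s(x^*)=y^*$. Their slopes at $x^*$ cannot all be positive or all be negative, since a small change of $x$ would then lower $\max_sq_s$. Some mixture $d$ of them therefore has slope zero at $x^*$, so that $q_d(x_d)=y^*$. Average $d$ over relabellings and apply (6). ∎

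## 3. The proportional model

### 3.1. Formulation and earlier work

Let the errors in (2) be normal, and let $(\tau_0,\lambda_0)$ be the true value of $(\tau,\lambda)$. As in Zheng (2013), $\tau_0$ is a nonzero contrast. Adding a constant to $\tau_0$ changes nothing below, and at $\tau_0=0$ the parameter $\lambda$ is not identified. The Fisher information matrix for $\tau$ depends on $\tau_0$ only through $u=\tau_0/\|\tau_0\|$, and equals

$$C_{d,u}=M_d(\lambda_0)-(C_{d12}+\lambda_0C_{d22})u\,(u'C_{d22}u)^-u'(C_{d21}+\lambda_0C_{d22}).$$

Completing the square again gives

$$\ell'C_{d,u}\ell=\min_{\theta\in\mathbb R}R_d(\ell,\lambda_0\ell+\theta u).\tag{7}$$

Given a criterion $\Phi$ and an exchangeable prior $g$ for $\tau_0$, a design is optimal if it maximizes

$$\phi_{g,\lambda_0}(d)=\mathbb E_g\,\Phi(C_{d,u}).$$

For $\Phi=e$ we write this quantity as $\mathcal E_{g,\lambda_0}(d)$. From now on $\Sigma$, $\lambda_0$ and the exchangeable prior $g$ are arbitrary.

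Kempton, Ferris and David (2001) searched numerically for A-efficient designs. Bailey and Kunert (2006) proved that totally balanced designs are A-optimal for uncorrelated errors, $3\le p\le t$ and a range of $\lambda_0$. Bose and Stufken (2007) took $\lambda_0$ to be known.

Zheng's proof of the E-optimality theorem has four steps.

1. Symmetrization is shown to improve $\phi_{g,\lambda_0}$, using the concavity of Schur complements.
2. The spectrum of $C_{d,u}$ is computed for symmetric designs.
3. Kushner's theorems supply the optimal value and the linear equations for universal optimality.
4. For solutions of those equations, $C_{d22}$ is diagonalized and the Cauchy–Schwarz inequality is applied.

Li, Zheng and Ai (2015) take the same route through symmetrization and spectra for the proportional interference model.

Lemma 2 below replaces steps 1, 2 and 4, and Lemma 1 is all that remains of step 3. The tools themselves are familiar. Writing an information matrix as a minimum is standard [Gaffke (1987); Pukelsheim (1993), Chapter 3], and Druilhet and Tinsson (2009) used it for crossover designs. Trace bounds such as (5) underlie the method of Kushner (1997) and Kunert and Martin (2000). The special role of the direction $\tau_0$ is already visible in Bailey and Kunert (2006) and Zheng (2013). Our contribution is the short derivation.

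### 3.2. A preliminary result

**Lemma 2.** *For every design $d$ and every real $x$,*

$$C_d\le C_{d,u}\le M_d(\lambda_0)\qquad\text{and}\qquad \mathbb E_g\,u'C_{d,u}u\le\kappa q_d(x).$$

*Proof.* The minimum in (7) is taken over some of the vectors $v$ allowed in (3), and $\theta=0$ is one choice. This gives the two matrix inequalities.

Next take $\ell=u$ and $\theta=x-\lambda_0$ in (7) to get $u'C_{d,u}u\le u'M_d(x)u$. By exchangeability $\mathbb E_g\,uu'$ is completely symmetric. It has zero row sums and trace one, so

$$\mathbb E_g\,uu'=B/(t-1).\tag{8}$$

Hence $\mathbb E_g\,u'M_d(x)u=\operatorname{tr}M_d(x)/(t-1)$, which is at most $\kappa q_d(x)$ by (5). ∎

### 3.3. E-optimality

The next theorem contains Proposition 2, Theorem 4 and Corollary 2 of Zheng (2013).

**Theorem 1.** *The maximum of $\mathcal E_{g,\lambda_0}$ over all designs is $\kappa y^*$. It is attained by*

(i) *every design that is universally optimal under model* (1);

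(ii) *every design that satisfies, for some real $x$,*

$$\sum_sp_s(\hat C_{s11}+x\hat C_{s12})=\frac{y^*}{t-1}B,\qquad \sum_sp_s(\hat C_{s21}+x\hat C_{s22})=0,\qquad \sum_sp_s\tilde B(T_s+xF_s)B=0.\tag{9}$$

*Proof.* Since $u$ is a unit contrast, Lemma 2 gives, for every design,

$$e(C_d)\ \le\ \mathcal E_{g,\lambda_0}(d)\ \le\ \mathbb E_g\,u'C_{d,u}u\ \le\ \kappa q_d(x^*)\ \le\ \kappa y^*.\tag{10}$$

By Lemma 1 the two ends of (10) agree for some design, and for every universally optimal design. This proves the first assertion and (i).

For (ii), the last equation in (9) says that $\tilde B(\bar G_1+x\bar G_2)B=0$. By (4), the first two then read

$$C_{d11}+xC_{d12}=\kappa y^*B,\qquad C_{d21}+xC_{d22}=0.$$

So $v=x\ell$ attains the minimum in (3), and $C_d=\kappa y^*B$. The two ends of (10) agree again. ∎

**Remark 1.** Zheng also requires the design in (ii) to be supported on $\{s:q_s(x^*)=y^*\}$. The proof does not use this. Taking traces in the first two equations of (9) shows that $x=x_d$ and $q_d(x)=y^*\ge q_d(x^*)$. Thus $x=x^*$, which is Theorem 5 of that paper.

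### 3.4. Equivalence theorems

Let $\nu_1,\dots,\nu_{t-1}$ be the eigenvalues of an information matrix $C$ on the space of contrasts. For $-\infty\le r\le1$, the matrix mean of order $r$ is

$$\Phi_r(C)=\Big(\frac1{t-1}\sum_i\nu_i^r\Big)^{1/r}.$$

It is defined by continuity when $r=0$ or $r=-\infty$, and when some $\nu_i$ vanishes. The orders $r=-1,0,-\infty,1$ give the A-, D-, E- and T-criteria. We use the standard fact that each $\Phi_r$ is concave and nondecreasing on the nonnegative definite matrices [Pukelsheim (1993), Chapter 6].

Let $f_r(a,b)$ be the value of $\Phi_r$ when the eigenvalues are $a$, once, and $b$, repeated $t-2$ times. This function is concave, nondecreasing and homogeneous of degree one. Put

$$a_d=q_d(x_d),\qquad b_d=q_d(\lambda_0),$$

so that $0\le a_d\le b_d$.

**Proposition 1.** *For $\Phi=\Phi_r$ and every design $d$, we have $\phi_{g,\lambda_0}(d)\le\kappa f_r(a_d,b_d)$. Equality holds if $d$ is pseudo symmetric.*

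*Proof.* Express $C_{d,u}$ in an orthonormal basis of the contrasts whose first vector is $u$. Changing the signs of basis vectors, or permuting the last $t-2$ of them, does not affect $\Phi_r$. The average of the resulting matrices is $\operatorname{diag}(z_1,z_2,\dots,z_2)$, where

$$z_1=u'C_{d,u}u,\qquad (t-2)z_2=\operatorname{tr}[(B-uu')C_{d,u}].$$

If $t=2$ there is no $z_2$, and the statements about it are omitted. By concavity, $\Phi_r(C_{d,u})\le f_r(z_1,z_2)$.

Lemma 2 gives $\mathbb E_gz_1\le\kappa a_d$. The inequality $C_{d,u}\le M_d(\lambda_0)$, together with (8) and (5), gives

$$\mathbb E_gz_2\le\operatorname{tr}M_d(\lambda_0)/(t-1)\le\kappa b_d.$$

The bound now follows from Jensen's inequality.

Suppose that $d$ is pseudo symmetric, and write a contrast as $\ell=cu+m$ with $m\perp u$. By (6),

$$R_d(\ell,\lambda_0\ell+\theta u)=R_d\big(cu,(c\lambda_0+\theta)u\big)+\kappa b_d\|m\|^2,$$

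and the minimum of the first term over $\theta$ is $\kappa a_dc^2$. Hence $C_{d,u}=\kappa a_duu'+\kappa b_d(B-uu')$, and equality holds. ∎

**Remark 2.** The statement of Proposition 1 also follows from Corollary 1 and Proposition 1 of Zheng (2013). For the A-criterion with uncorrelated errors it goes back to Bailey and Kunert (2006). Averaging over changes of basis is the device of Kiefer (1975).

**Theorem 2.** *Let $d$ be pseudo symmetric, with $a_d>0$ if $r<1$. Define*

$$(w_1,w_2)=\begin{cases}(1,\ t-2),&r=1,\\ \big(a_d^{\,r-1},\ (t-2)b_d^{\,r-1}\big),&-\infty<r<1,\\ (1,\ 0),&r=-\infty.\end{cases}$$

*Then $d$ is optimal for $\Phi_r$ among all designs if and only if*

$$\max_s\,\big[w_1q_s(x_d)+w_2q_s(\lambda_0)\big]=w_1a_d+w_2b_d.\tag{11}$$

*In that case every sequence with $p_s>0$ attains the maximum.*

*Proof.* Every design shares its quadratic with a pseudo symmetric design. By Proposition 1, $d$ is therefore optimal exactly when it maximizes $f(a_{\tilde d},b_{\tilde d})$ over all designs $\tilde d$, where $f=f_r$. For $r=-\infty$ we take $f(a,b)=a$, which is permitted because $a_{\tilde d}\le b_{\tilde d}$. In all cases $f$ is concave and is differentiable at $(a_d,b_d)$, with gradient a positive multiple of $(w_1,w_2)$. Put

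$$h_s=w_1[q_s(x_d)-a_d]+w_2[q_s(\lambda_0)-b_d].$$

Since $\sum_sp_sh_s=0$, condition (11) says that $h_s\le0$ for all $s$. It then forces $h_s=0$ whenever $p_s>0$.

Suppose that all $h_s\le0$. Any design $\tilde d=(\tilde p_s)$ has $a_{\tilde d}\le q_{\tilde d}(x_d)$, so

$$w_1(a_{\tilde d}-a_d)+w_2(b_{\tilde d}-b_d)\le\sum_s\tilde p_sh_s\le0.$$

Concavity gives $f(a_{\tilde d},b_{\tilde d})\le f(a_d,b_d)$.

Conversely, mix $d$ with a proportion $\delta$ of a sequence $s$. The new quadratic $(1-\delta)q_d+\delta q_s$ has slope $O(\delta)$ at $x_d$, and its leading coefficient stays away from zero. Its minimum thus differs from its value at $x_d$ by $O(\delta^2)$. The derivative of the objective at $\delta=0$ is therefore a positive multiple of $h_s$, and optimality of $d$ requires $h_s\le0$. ∎

Dividing (11) by its right-hand side gives Theorems 6–9 of Zheng (2013).

**Corollary 1.** *Provided the denominators are nonzero, a pseudo symmetric design is optimal if and only if the maximum over $s$ of the corresponding expression below equals one. Every sequence of an optimal design then attains that maximum.*

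| Criterion | Expression |
|---|---|
| A | $\pi_d\,\dfrac{q_s(x_d)}{a_d}+(1-\pi_d)\dfrac{q_s(\lambda_0)}{b_d}$, where $\pi_d=\dfrac{b_d}{b_d+(t-2)a_d}$ |
| D | $\dfrac1{t-1}\dfrac{q_s(x_d)}{a_d}+\dfrac{t-2}{t-1}\dfrac{q_s(\lambda_0)}{b_d}$ |
| E | $\dfrac{q_s(x_d)}{a_d}$ |
| T | $\dfrac{q_s(x_d)+(t-2)q_s(\lambda_0)}{a_d+(t-2)b_d}$ |

**Remark 3.** The proviso excludes no optimal design. If a denominator vanishes, the criterion is zero by Proposition 1, whereas the design of Lemma 1 achieves at least $\kappa y^*$ by Lemma 2. Moreover $y^*>0$. Indeed, $q_s(x)=0$ only if all rows of $(T_s+xF_s)B$ are equal. The first two rows differ for $s=(1,1,\dots)$ when $x\ne0$, and for $s=(1,2,\dots)$ when $x=0$.

## 4. An example

We revisit the case $(p,t)=(3,3)$ with $\Sigma=I_3$, treated by Zheng (2013). Up to relabelling there are five sequences, with

$$q_{123}=2-\tfrac43x+\tfrac{10}9x^2,\qquad q_{122}=\tfrac43+\tfrac{10}9x^2,\qquad q_{121}=\tfrac43-2x+\tfrac{10}9x^2,$$

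$$q_{112}=\tfrac43-\tfrac23x+\tfrac49x^2,\qquad q_{111}=\tfrac49x^2.$$

At $x=1/2$ the first two equal $29/18$ and have slopes $-2/9$ and $10/9$, while the other three are smaller. Hence $x^*=1/2$ and $y^*=29/18$. The construction in Lemma 1 puts weight $5/6$ on the relabellings of $123$ and weight $1/6$ on those of $122$. By (10), this design is E-optimal for every $\lambda_0$ and every exchangeable prior.

Now let $\lambda_0=0$, and let $d$ be uniform on the relabellings of $123$. Then $x_d=3/5$, $a_d=8/5$ and $b_d=2$. Among the other four sequences, $122$ maximizes both $q_s(x_d)$ and $q_s(0)$, with values $26/15$ and $4/3$. Condition (11) reduces to $w_1\le5w_2$. Thus $d$ is optimal for $\Phi_r$ exactly when

$$r\ge1-\frac{\log5}{\log(5/4)}\approx-6.21.$$

This range includes the A-, D- and T-criteria. The E-efficiency of $d$ is $a_d/y^*=144/145$, in agreement with Table 1 of Zheng (2013).
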